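# EXACT ERRATICITY SPECTRUM OF RANDOM CASCADES WITH COUNTING NOISE AND THE NON-THERMAL PHASE TRANSITION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The erraticity indices $\psi_{p,q}$ of a random multiplicative cascade with Poisson counting noise are derived for all real $p>0$, all integer $q\ge2$ and any mean multiplicity $N\propto M^a$, $a\ge 0$, where $M$ is the number of bins. They are determined by $a$ and the intermittency exponents $\varphi_q$. With $\lambda_q=(\varphi_q+1)/q$, the entropy index is
$$\mu_q=\max\{0,\;q^2\,{\rm d}\lambda_q/{\rm d}q,\;q-1-\varphi_q-qa\}.$$
Its dynamical part vanishes up to the minimum of $\lambda_q$ and is positive beyond it, so it is an order parameter of the non-thermal phase transition. At fixed multiplicity, intermittency lowers the index. We obtain sharp exponents for the multiplicity and the number of events required in a measurement, together with a bound on the noise that holds at every $M$ for any source of Poisson emission. The consequences for central C-Cu collisions at $4.5A$ GeV/$c$ are discussed.

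---

Two methods are used to search for self-similar dynamics in multiparticle production. The first follows the growth of factorial moments with resolution [1]. In a random cascade, a minimum of the associated function $\lambda_q$ marks a non-thermal phase transition [2]. The second, erraticity, follows the event-to-event fluctuations of these moments, and a positive entropy index $\mu_q$ has been proposed as a sign of chaos [3]. Gelovani, Gogiberidze and Sarkisyan [4] applied both methods to central C-Cu collisions. They found a minimum of $\lambda_q$ between $q=4$ and $5$, and took the positive values of $\mu_2,\dots,\mu_5$ as further support for a cascade with a phase transition.

Later simulations showed that counting noise can account for measured erraticity [5,6]. Fu, Wu and Liu [5] proposed that about 300 particles per event suffice to suppress the noise. They also stated that a dynamical entropy index arises if and only if the strength of the fluctuations varies between events. Fu and Liu [7] removed Poisson noise from the moments of integer order $p$, which does not give the derivative at $p=1$ that defines $\mu_q$. Hwa and Yang [8] found, again by simulation, that critical hadronization gives a smaller index than non-critical hadronization.

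Here we solve the erraticity problem for random cascades with the noise included. Without noise, an event moment is the partition function of a polymer on a tree, and our noise-free limit corresponds to known results on such partition functions and on the random energy model [9,10]. We borrow the recursion, fractional-moment and truncated second-moment methods of that literature. Bertoin [11] obtained almost-sure and central limit laws for bin occupancies in sampled cascades. Erraticity involves averages that can be dominated by rare events, so it requires different estimates. To our knowledge, the noise bounds (7) and (8), the full spectrum (10) and the formula (15) for the measured entropy index are new.

The model is the following. An interval is divided $\ell$ times into $b\ge2$ equal parts, giving $M=b^\ell$ bins. At each division the daughter cells receive an independent copy of a random vector $(w_1,\dots,w_b)$. Its components are positive, have finite moments of all positive orders, and satisfy $\langle\sum_iw_i\rangle=1$. They may depend on one another. The cascade is called conservative if $\sum_iw_i=1$ at every division. The weight $P_m$ of bin $m$ is the product of the $w$'s along its branch. Given the cascade, the bin counts $n_m$ are independent Poisson variables with means
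$$x_m=NP_m,\qquad N=\nu M^a,\qquad \nu>0,\quad a\ge0.\tag{1}$$
The case $a=0$ is an experiment at fixed mean multiplicity. Positive $a$ describes large $N$ and $M$ with $\ln N/\ln M\to a$.

We write $\langle\cdots\rangle$ for the full average and $E_x$ for the average at fixed $x_m$. The letter $c$ denotes positive constants independent of $M$, and $A\asymp B$ means that $A/B$ lies between two such constants. Also, $y_+=\max(y,0)$.

Fix an integer $q\ge2$, let $n^{[q]}=n(n-1)\cdots(n-q+1)$, and put
$$S=\sum_m n_m^{[q]},\qquad Y=E_xS=\sum_m x_m^q,\qquad K=\langle S\rangle=\langle Y\rangle .\tag{2}$$
Thus $K$ is the mean number of ordered $q$-tuples of particles sharing a bin. The horizontal factorial moment of an event is $f_q=M^{q-1}S/N^q$. Define $\varphi_s$ for real $s>0$ by
$$\Big\langle\sum_iw_i^s\Big\rangle=b^{\,\varphi_s+1-s}.\tag{3}$$
Independence of the divisions gives $F_q=\langle f_q\rangle=M^{\varphi_q}$, so the $\varphi_q$ are the usual intermittency exponents.

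The non-thermal transition is located by the function
$$\lambda_s=(\varphi_s+1)/s .\tag{4}$$
The function $\varphi_s$ is smooth, and it is strictly convex unless all $w_i=1/b$. Since $(s^2\lambda_s')'=s\varphi_s''$, the derivative $\lambda'_s$ changes sign at most once, from negative to positive. We call this point $q_c$, and set $q_c=\infty$ if $\lambda_s$ always decreases. We shall also use
$$h(s)=s(\lambda_s-1+a),\qquad \Big\langle\sum_mx_m^s\Big\rangle=\nu^sM^{h(s)} .\tag{5}$$

Event-to-event fluctuations are measured by [3]
$$C_{p,q}=\frac{\langle S^p\rangle}{K^p},\qquad \Sigma_q=\frac{\partial\ln C_{p,q}}{\partial p}\Big|_{p=1}=\Big\langle\frac SK\ln\frac SK\Big\rangle .\tag{6}$$
These $C_{p,q}$ are the moments used in [4], because an event-independent normalization of $f_q$ cancels. Replacing $S$ by $Y$ defines the noise-free quantities $C^{\rm dyn}_{p,q}$ and $\Sigma_q^{\rm dyn}$, which do not depend on $N$. Negative $p$ is excluded because $S=0$ has positive probability.

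The effect of the noise can be determined without assuming a cascade. *For any joint distribution of the $x_m$ with $0<K<\infty$, any $M$ and any $p>0$,*
$$\langle S^p\rangle\asymp\big\langle Y(1+Y)^{p-1}\big\rangle ,\tag{7}$$
*with constants depending only on $p$ and $q$. Moreover,*
$$\max\Big\{\Sigma_q^{\rm dyn},\,\ln\frac{q!}{K}\Big\}\le\Sigma_q\le\Sigma_q^{\rm dyn}+q\ln\big(1+qK^{-1/q}\big).\tag{8}$$

To prove (7), expand $S^k$ for an integer $k\ge2$ and group the factors that belong to the same bin. A group of $j$ factors, $(n^{[q]})^j$, is a positive linear combination of the $n^{[d]}$ with $q\le d\le jq$. We have $E_xn_m^{[d]}=x_m^d$ and $\sum_mx_m^d\le Y^{d/q}$. Hence $E_xS^k$ is bounded by a fixed finite combination of powers $Y^r$ with $1\le r\le k$, and
$$E_xS^k\le cY(1+Y)^{k-1}.$$

For $1\le p\le k$, Hölder interpolation between orders $1$ and $k$ gives $E_xS^p\le cY(1+Y)^{p-1}$. Jensen's inequality and the fact that $S$ is an integer give the matching bound $E_xS^p\ge\max(Y^p,Y)$. For $p<1$ the same two facts give $E_xS^p\le\min(Y^p,Y)$, while Hölder's inequality gives
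$$E_xS^p\ge Y^{2-p}/(E_xS^2)^{1-p}\ge cY(1+Y)^{p-1}.$$
Averaging over the $x_m$ proves (7).

The two lower bounds in (8) follow from Jensen's inequality and from $S\ge q!$ whenever $S>0$. For the upper bound, use $\binom qk k!\le q^k$ to obtain
$$E_xS^2=Y^2+\sum_{k=1}^q\binom qk^2k!\sum_mx_m^{2q-k}\le Y^2\big(1+qY^{-1/q}\big)^q .\tag{9}$$
Jensen's inequality with weight $S/Y$ gives $E_x(S\ln S)\le Y\ln(E_xS^2/Y)$. Two further applications give
$$\Sigma_q-\Sigma_q^{\rm dyn}\le q\Big\langle\frac YK\ln(1+qY^{-1/q})\Big\rangle\le q\ln\Big(1+\frac{q\langle Y^{1-1/q}\rangle}{K}\Big)\le q\ln(1+qK^{-1/q}).$$
This proves (8). The noise in $\Sigma_q$ is therefore controlled by the single measurable number $K$.

We now return to the cascade and state the main result. *For every $p>0$ the erraticity index $\psi_{p,q}=\lim_{M\to\infty}\ln C_{p,q}/\ln M$ exists and equals*
$$\psi_{p,q}=\zeta(p)-p\,h(q),\qquad
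\zeta(p)=\begin{cases}\max\{h(q),\;p\,h(q),\;h(pq)\},&p\ge1,\\[1.5mm]
\displaystyle\min_{pq\le s\le q}\ \min\Big\{h(s),\;\frac{pq}{s}\,h(s)\Big\},&0<p\le1 .\end{cases}\tag{10}$$
Since $K=\nu^qM^{h(q)}$, we have to show that $\langle S^p\rangle=M^{\zeta(p)+o(1)}$.

Consider first $p\ge1$. By (7), $\langle S^p\rangle\asymp K+\langle Y^p\rangle$. The lower bound follows from $\langle Y^p\rangle\ge K^p$ and $Y^p\ge\sum_mx_m^{pq}$.

For the upper bound let $Z_\ell=Y/K$. The first division gives
$$Z_\ell=\sum_iv_iZ^{(i)}_{\ell-1},\qquad v_i=w_i^q\Big/\Big\langle\sum_jw_j^q\Big\rangle ,$$
where the $Z^{(i)}_{\ell-1}$ have mean one and are independent of each other and of the $v_i$. Nonnegative numbers $y_1,\dots,y_b$ satisfy
$$\Big(\sum_iy_i\Big)^p\le\sum_iy_i^p+p\,b^{p-1}\sum_{i\ne j}y_i^{p-1}y_j ,$$
by the mean value theorem applied between the largest $y_i$ and the sum. Hence $z_\ell(p)=\langle Z_\ell^p\rangle$ obeys
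$$z_\ell(p)\le\rho(p)\,z_{\ell-1}(p)+c\,z_{\ell-1}(p-1),\qquad \rho(p)=\Big\langle\sum_iv_i^p\Big\rangle=b^{\,h(pq)-ph(q)} .\tag{11}$$
As $\ln\rho$ is convex and $\rho(1)=1$, the function $R(p)=\max\{1,\rho(p)\}$ is nondecreasing for $p\ge1$. For $p\le2$ we have $z_{\ell-1}(p-1)\le1$, and iterating (11) gives $z_\ell(p)\le c(\ell+1)R(p)^\ell$. Induction in unit steps of $p$ then gives $z_\ell(p)\le c(\ell+1)^pR(p)^\ell$ for all $p\ge1$. Multiplying by $K^p$ proves the first line of (10).

Next let $0<p<1$, so that $\langle S^p\rangle\asymp\langle\min(Y,Y^p)\rangle$. Take $s\in[pq,q]$ and put $r=s/q$. Then
$$\min(Y,Y^p)\le Y^r\le\sum_mx_m^s,\qquad \langle Y^p\rangle\le\langle Y^r\rangle^{p/r}.$$
By (5), these inequalities bound $\langle S^p\rangle$ by $cM^{h(s)}$ and by $cM^{pqh(s)/s}$. This is the upper bound in the second line of (10).

For the lower bound we exhibit events that carry the average. Fix $t>0$ and put
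$$u=h'(t),\qquad \sigma=h(t)-tu,\qquad y=\sigma_++qu .$$
We claim that for every $\varepsilon>0$ and all large $\ell$,
$${\rm Prob}\big\{Y\ge cM^{\,y-(t+q)\varepsilon}\big\}\ge c\,\ell^{-1}M^{\min(\sigma,0)-5t\varepsilon}.\tag{12}$$

Set $\beta=u-a$ and $H=\sigma+t\beta$, so that $\langle\sum_iw_i^t\rangle=b^H$. Call a bin good if, for every $k\le\ell$, the weight $P^{(k)}$ of its ancestor at level $k$ satisfies $|\log_bP^{(k)}-k\beta|\le\varepsilon\ell$. Let $G$ be the number of good bins.

Weighting each bin by $P_m^tM^{-H}$, summing over bins and averaging over events defines a probability law on branches. Under this law the increments of $\log_bP^{(k)}$ are independent and identically distributed, with mean $\beta$ and finite variance. By Kolmogorov's maximal inequality, a branch is good with probability at least $1/2$ for large $\ell$. A good bin has $M^{t(\beta-\varepsilon)}\le P_m^t\le M^{t(\beta+\varepsilon)}$, and therefore
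$$\tfrac12M^{\sigma-t\varepsilon}\le\langle G\rangle\le M^{\sigma+t\varepsilon}.$$

Now count the pairs of distinct good bins $m,m'$ whose last common ancestor is at level $k$. The indicator of such a pair is at most $(P_mP_{m'})^tM^{-2t(\beta-\varepsilon)}$. The product $(P_mP_{m'})^t$ contains the ancestor's factor $(P^{(k)})^t$ twice, and for a good pair one copy is at most $b^{t(k\beta+\varepsilon\ell)}$. After making this replacement we drop all restrictions. The two subtrees are independent, so the mean number of pairs is at most
$$c\,M^{-2t(\beta-\varepsilon)}\;b^{t(k\beta+\varepsilon\ell)}\;b^{kH}\;b^{2(\ell-k)H}=c\,b^{(2\ell-k)\sigma}M^{3t\varepsilon}.\tag{13}$$
Here $c=b^{-2H}\langle\sum_{i\ne j}w_i^tw_j^t\rangle$ accounts for the division at which the branches part.

Summing over $k$ and adding the diagonal gives $\langle G^2\rangle\le c\,\ell M^{\sigma+\sigma_++3t\varepsilon}$. The Paley–Zygmund inequality,
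$${\rm Prob}\{G\ge\langle G\rangle/2\}\ge\langle G\rangle^2/(4\langle G^2\rangle),$$
then yields the right side of (12). On this event the integer $G$ is positive, so $G\ge\frac14M^{\sigma_+-t\varepsilon}$. Each good bin contributes at least $\nu^qM^{q(u-\varepsilon)}$ to $Y$. This proves (12).

Letting $\varepsilon\to0$, we obtain for every $t>0$
$$\liminf_{M\to\infty}\frac{\ln\langle S^p\rangle}{\ln M}\ge L(t)\equiv\min(\sigma,0)+\min(y,py).\tag{14}$$
It remains to choose $t$ so that $L(t)=\zeta(p)$.

Suppose that $h\ge0$ on $[pq,q]$. Let $t$ minimize $h(s)/s$ there, so that $\zeta(p)=pq\,h(t)/t$. The derivative of $h(s)/s$ at $t$ is $-\sigma/t^2$, which leaves three possibilities.

- If $\sigma=0$, then $y=qh(t)/t\ge0$ and $L=pq\,h(t)/t$.
- If $\sigma>0$, then $t=q$, $y=h(q)\ge0$ and $L=p\,h(q)$.
- If $\sigma<0$, then $t=pq$, $u>0$ and $L=\sigma+pqu=h(pq)$.

Suppose instead that $h$ is negative somewhere on $[pq,q]$. Let $t$ minimize $h$ there, so that $\zeta(p)=h(t)<0$.

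- If $u\ge0$, then $\sigma<0$, and either $u=0$ or $t=pq$. Hence $L=\sigma+pqu=h(t)$.
- If $u<0$, then $t=q$ and $y=\max\{h(q),qu\}<0$. Hence $L=\sigma+qu=h(q)$.

In all five cases $L(t)=\zeta(p)$, and (10) is proved.

For a conservative cascade with $a>0$, the same result holds if every event has exactly $\lceil M^a\rceil$ particles. Indeed, $S$ cannot decrease when a particle is added. The fixed-multiplicity value of $\langle S^p\rangle$ is therefore at most twice the Poisson value with $\nu=4$. It is at least the Poisson value with $\nu=1/2$, minus a Poisson tail that is smaller than any power of $M$. The exponents (10) do not depend on $\nu$.

We turn to the entropy index. *The function $\psi_{p,q}$ is differentiable at $p=1$, and*
$$\mu_q\equiv\frac{\partial\psi_{p,q}}{\partial p}\Big|_{p=1}=\lim_{M\to\infty}\frac{\Sigma_q}{\ln M}=\max\big\{0,\;q^2\lambda_q',\;q-1-\varphi_q-qa\big\}.\tag{15}$$

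Write $h$ and $h'$ for the values at $q$. By (10), the right derivative of $\zeta$ at $p=1$ is $\max\{0,h,qh'\}$. On the left put $p=1-\eta$ and $s=q(1-\theta)$, with $0\le\theta\le\eta$. Up to $O(\eta^2)$, the two entries of the minimum are
$$h-\theta qh'\qquad\text{and}\qquad h-(\eta-\theta)h-\theta qh' .$$
Both are linear in $\theta$, so their minimum is $h-\eta\max\{0,h,qh'\}$. The two derivatives agree, and $\mu_q=\max\{-h,0,qh'-h\}$. By (5) this is the last expression in (15). Finally, $\ln C_{p,q}$ is convex in $p$ and vanishes at $p=1$, so
$$-\eta^{-1}\ln C_{1-\eta,q}\le\Sigma_q\le\eta^{-1}\ln C_{1+\eta,q}.$$
Dividing by $\ln M$ and letting $M\to\infty$ and then $\eta\to0$ completes the proof.

To isolate the dynamics, take $a$ so large that $h(q)>0$. Then $K\to\infty$, and (8) and (15) give
$$\mu_q^{\rm dyn}\equiv\lim_{M\to\infty}\frac{\Sigma_q^{\rm dyn}}{\ln M}=q^2\Big(\frac{{\rm d}\lambda_q}{{\rm d}q}\Big)_+ .\tag{16}$$
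*The dynamical entropy index is zero for $q\le q_c$ and positive for $q>q_c$.* In a random cascade, a positive dynamical index and a rising $\lambda_q$ are thus the same phenomenon.

Convexity gives $\varphi_q-\varphi_{q-1}\le\varphi'_q\le\varphi_{q+1}-\varphi_q$. Inserting this into $q^2\lambda_q'=q\varphi_q'-\varphi_q-1$, we find
$$q(q-1)(\lambda_q-\lambda_{q-1})_+\le\mu_q^{\rm dyn}\le q(q+1)(\lambda_{q+1}-\lambda_q)_+ .\tag{17}$$
Only ordinary factorial moments enter (17). It therefore brackets the dynamical index at any multiplicity, with no Poisson contribution to subtract.

A direct measurement is more demanding. Equation (15) can be written as $\mu_q=q[\max\{\lambda_q,\varphi'_q,1-a\}-\lambda_q]$. Hence
$$\mu_q=\mu_q^{\rm dyn}\quad\text{if and only if}\quad a\ge a_q\equiv1-\max\{\lambda_q,\varphi_q'\}.\tag{18}$$
For a conservative cascade all $w_i<1$, so (3) gives $\lambda_q<1$ and $\varphi'_q<1$, and $a_q$ is positive. A fixed multiplicity, such as the 300 particles of [5], is then adequate only over a limited range of resolution. To leading logarithmic order, $\Sigma_q$ has slope $\mu_q^{\rm dyn}$ in $\ln M$ up to $M\sim N^{1/a_q}$. Beyond that point it bends upward to slope $q-1-\varphi_q$.

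This last regime needs neither a cascade nor Poisson statistics. Suppose that the multiplicity distribution is fixed and bounded by $n_{\max}$, and that $F_q=M^{\varphi_q+o(1)}$. Then $S$ is either zero or between $q!$ and $n_{\max}^q$. Hence $\langle S^p\rangle\asymp K$ for every $p>0$, and
$$\psi_{p,q}=(p-1)(q-1-\varphi_q),\qquad \mu_q+\varphi_q=q-1 .\tag{19}$$
Independent emission gives $\mu_q=q-1$, and any intermittency reduces this value. The linear dependence on $p$ and the smaller index for critical hadronization seen in [8] agree qualitatively with (19).

The index (15) also fixes the size of the event sample needed for an intermittency analysis, in the same way that relative entropy fixes the sample size in importance sampling [12]. *Let $\hat F_q$ be the mean of $f_q$ over ${\cal N}=\lceil M^\gamma\rceil$ independent events, $\gamma\ge0$. Then $\hat F_q/F_q$ tends in probability to $1$ if $\gamma>\mu_q$, and to $0$ if $\gamma<\mu_q$.*

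If $\gamma>\mu_q$, choose $p\in(1,2]$ with $\psi_{p,q}<(p-1)\gamma$. For such $p$, independent centered variables satisfy $\langle|\sum\xi_e|^p\rangle\le2\sum\langle|\xi_e|^p\rangle$ [13]. Thus
$$\langle|\hat F_q/F_q-1|^p\rangle\le2{\cal N}^{1-p}(C_{p,q}+1)\to0 .$$
If $\gamma<\mu_q$, choose $p<1$ with $\psi_{p,q}<-(1-p)\gamma$. Subadditivity of the $p$th power gives $\langle(\hat F_q/F_q)^p\rangle\le{\cal N}^{1-p}C_{p,q}\to0$.

As an example, take the cascade simulated in [5,7]. It has $b=2$ and $w_{1,2}=(1\pm\alpha r)/2$, with $r$ uniform on $[-1,1]$. For $\alpha=1$ one has $\varphi_s=s-\log_2(s+1)$, and
$$\mu_q^{\rm dyn}=\Big(\log_2\frac{q+1}{2}-\frac{q}{(q+1)\ln2}\Big)_+ .$$
For $q=2,3,4,5$ this gives $0,\ 0,\ 0.168,\ 0.383$, with $q_c\simeq3.31$. At fixed multiplicity the same cascade has $\mu_q=0.585,\ 1,\ 1.322,\ 1.585$. By continuity, $\mu_4^{\rm dyn}$ stays positive for fixed $\alpha$ slightly below one. Variation of the strength between events is therefore not necessary for a dynamical index.

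Such variation is not sufficient either. Let $\alpha$ have any $M$-independent distribution on $[0,1]$, and take $q=2$. For each $\alpha$,
$$\rho(2)=\frac{1+2\alpha^2+\alpha^4/5}{2(1+\alpha^2/3)^2}\le\frac9{10},$$
so (11) bounds $z_\ell(2)$ uniformly in $\ell$ and $\alpha$. For the mixed sample it follows that
$$C^{\rm dyn}_{2,2}\le c\,\langle M^{2\varphi_2(\alpha)}\rangle_\alpha\big/\langle M^{\varphi_2(\alpha)}\rangle_\alpha^2=M^{o(1)},$$
because the growth exponents of both averages are set by the essential supremum of $\varphi_2(\alpha)$. Since $0\le\Sigma_2^{\rm dyn}\le\ln C_{2,2}^{\rm dyn}$, we get $\mu_2^{\rm dyn}=0$. As a statement about scaling exponents, the criterion of [5] thus fails in both directions. The value $\mu_2=0.0161$ found there for a fluctuating $\alpha$ is a slope at finite $M$.

Finally, consider the C-Cu data [4]. If the minimum at $4<q_c<5$ belongs to a cascade of the kind studied here, then (16) requires
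$$\mu_2^{\rm dyn}=\mu_3^{\rm dyn}=\mu_4^{\rm dyn}=0 .$$
The values reported for $11\le M\le17$ are $0.033\pm0.014$, $0.251\pm0.081$ and $0.926\pm0.218$. They cannot be the dynamical exponents of that cascade, and under this interpretation they must come from noise or finite-$M$ effects.

For $q=2$ the noise is easy to estimate. With independent emission, $x_m=N/M$, the equality in (9) gives $C_{2,2}=1+4/N+2M/N^2$. Expanding (6) to second order in $S/K-1$ gives $\Sigma_2\simeq(C_{2,2}-1)/2$. The mean slope between $M_1$ and $M_2$ is then
$$\mu_2^{\rm noise}\simeq\frac{M_2-M_1}{N^2\ln(M_2/M_1)} .\tag{20}$$
Unlike the preceding results, (20) is an approximation. It truncates an expansion, assumes a Poisson total multiplicity and replaces a fitted slope by a chord. Table 1 evaluates it at the published mean multiplicity $N=23.8$.

Table 1. The measured entropy index $\mu_2$ [4] and the noise estimate (20).

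| $M$-interval | measured | Eq. (20) |
|:---:|:---:|:---:|
| 11–17 | $0.033\pm0.014$ | 0.024 |
| 11–24 | $0.032\pm0.012$ | 0.029 |
| 2–17 | $0.012\pm0.002$ | 0.012 |
| 2–43 | $0.024\pm0.001$ | 0.024 |

All four values agree within the quoted errors, with no adjustable parameter. The estimate also gives a rise from the interval 2–17 to the "critical" intervals 11–17 and 11–24, because the local noise slope $M/N^2$ grows with $M$. We have not made the corresponding finite-$M$ comparison for $q\ge3$, and this one does not test the measured minimum of $\lambda_q$ itself.

In summary, the erraticity spectrum of a random cascade with Poisson noise has been derived for every positive $p$ and every power-law growth of the multiplicity. The entropy index is the largest of three terms: zero, a dynamical term $q^2\lambda_q'$, and a counting term $q-1-\varphi_q-qa$. The dynamical term is positive exactly beyond the non-thermal transition, and ordinary factorial moments bracket it at any multiplicity. A direct measurement gives the dynamical index exactly when $a\ge a_q$, and $\mu_q$ is the threshold exponent for the number of events needed to measure $F_q$. These exponents are asymptotic in $M$, while the noise bounds (7) and (8) hold at every resolution. For central C-Cu collisions, the positive indices at $q\le4$ do not provide independent evidence for the proposed transition, and those at $q=2$ are consistent with independent emission.
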